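\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Limits on the Collective Hopping Exponent of Ultrathin Films of Metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many-electron hops are analyzed in a film with logarithmic interactions and
random offset charges. The probability that all excitation energies lie above
a prescribed quadratic form is shown to be exactly a determinant, and a
corresponding identity is obtained at every temperature. It follows that a hop
of energy $U$ in a typical region of size $r$ moves at most of order $r^{2}U/K$
electrons, where $K$ is the interaction strength. Their total path obeys the
same bound up to a logarithm. Given the law $U\propto r^{-1/2}$ on which the
collective variable range hopping model rests, and which is not proved here,
the range of hopping exponents narrows from $2/3<x<4/5$ to $2/3\le x\le 3/4$.
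The new upper limit is the value measured in quench-condensed films.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The low-temperature resistance of a film with localized electronic states is
commonly described by
\begin{equation}
R(T)=R_{0}\exp\left[(T_{0}/T)^{x}\right],
\label{RT}
\end{equation}
and the exponent $x$ is used to identify the mechanism of conduction. In two
dimensions the theory of Mott \cite{Mott} gives $x=1/3$, and that of Efros and
Shklovskii \cite{ES} gives $x=1/2$. Neither describes the thinnest
quench-condensed films of Ag, Bi, Pb and Pd, in which Markovi\'{c}
{\it et al.} \cite{Markovic} found $x=0.75\pm0.05$.

Those authors proposed an explanation based on the collective hopping model of
Fisher, Tokuyasu and Young \cite{Fisher}. The model assumes that the energy of
a many-particle excitation of size $r$ falls as $r^{-1/2}$. It leaves open how
many particles take part. Any number between $r$ and $r^{2}$ is allowed, and
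the prediction is therefore a range, $2/3<x<4/5$, in which $3/4$ plays no
particular role.

Here we show that the energy of a hop limits the number of electrons in it. A
hop whose energy is of order $r^{-1/2}$ can involve only of order $r^{3/2}$
electrons, and this lowers the upper end of the range from $4/5$ to $3/4$. We
also show that a long hop cannot have such a low energy unless the number of
electrons grows with $r$. These bounds, and an inequality for the conductivity
which follows from them, are proved for the fully interacting system. The
energy law of Ref.~\cite{Fisher} remains an assumption, and is used only in
converting the bounds into a value of $x$.

In Sec.~II we review the earlier estimates. Section III defines the model and
derives two exact identities. In Sec.~IV these are applied, first to
excitations of the ground state and then to the conductivity at nonzero
temperature. The results are compared with experiment, and their limitations
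are stated, in Sec.~V.

\section{SURVEY OF COLLECTIVE HOPPING MODELS}

In a film whose dielectric constant greatly exceeds that of its surroundings,
charges interact logarithmically up to a long distance $\Lambda$
\cite{Keldysh}. We measure lengths in units of the spacing $l$ between
charges, and write $\alpha=a/l$, where $a$ is the localization length.

The argument of Refs.~\cite{Fisher,Markovic} starts from the assumption that
current can be carried by rearrangements within $r\times r$ regions at an
energy
\begin{equation}
U(r)=BKr^{-\theta},
\label{U}
\end{equation}
with $\theta=1/2$. Here $K$ is the interaction strength and $B$ is a number.
We keep $0<\theta<1$ general. If $S$ is the total distance tunneled by all of
the electrons, the Mott optimization reads
\begin{equation}
\ln (R/R_{0})\sim\min_{r}\left[\frac{S(r)}{\alpha}+\frac{U(r)}{T}\right].
\label{Mott}
\end{equation}
For $S\propto r^{\psi}$ it gives $x=\psi/(\psi+\theta)$. A hop of all the
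electrons in the region has $\psi=2$, so that $x=4/5$. A hop of a single row
has $\psi=1$, so that $x=2/3$.

The evidence for Eq.~(\ref{U}) comes from the gauge glass, whose vortices form
a logarithmic Coulomb glass and whose stiffness exponent is identified with
$-\theta$. Later simulations gave $\theta=0.36\pm0.01$ \cite{Akino},
$0.39\pm0.03$ \cite{Katzgraber} and about $0.45$ \cite{Tang}. Tang and Tong
\cite{Tang} attributed the decrease of $U$ to the screening of large pairs by
smaller ones. They also observed that the low-lying states of small samples
differ at only a few sites.

A different view was taken by Shklovskii \cite{Shklovskii}, extending work of
Larkin and Khmelnitskii \cite{Larkin}. In his treatment single-electron hops
give a nearly activated resistance, whose weakly varying activation energy can
imitate $x\approx0.7$. He estimated that the accompanying short hops have a
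total length comparable to that of the main hop, and change only a
coefficient. For the $1/r$ interaction, many-electron hops have been studied
numerically \cite{Somoza,Bergli}.

We know of no earlier proof that restricts $\psi$ in Eq.~(\ref{Mott}). The
closest ideas occur in the theory of spin glasses. Newman and Stein
\cite{Newman} considered the least energy needed to change one local variable,
and Le Doussal {\it et al.} \cite{LeDoussal} related the statistics of fractal
droplets to the response to a field.

\section{MODEL AND METHODS}

We consider a periodic square lattice of $N=L^{2}$ sites, with integer charges
$n_{i}$ and energy
\begin{equation}
H(n)=\tfrac12\,(n-q)\cdot V(n-q),\qquad V=C^{-1}.
\label{H}
\end{equation}
The offset charges $q_{i}$ are independent and uniform on $[0,1)$. This is the
usual model of strongly disordered metallic islands \cite{Middleton,Kaplan}.
The capacitance matrix $C$ is positive definite and independent of $q$. We
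require only that, for all real vectors $f$,
\begin{equation}
f\cdot Cf\le\frac1K\Big[\sum_{\langle ij\rangle}(f_{i}-f_{j})^{2}
+\frac{1}{\Lambda^{2}}\sum_{i}f_{i}^{2}\Big].
\label{C}
\end{equation}
Equality gives an interaction close to $(K/2\pi)\ln(\Lambda/r)$ for
$1\ll r\ll\Lambda$. For $\Lambda\to\infty$ this is the vortex interaction of
the gauge glass. The Keldysh potential, with a small capacitance to ground, is
also covered: its capacitance at wave number $k$ is proportional to
$k^{2}+k/\Lambda<\frac32(k^{2}+\Lambda^{-2})$.

A rearrangement is an integer vector $v$. In a state with potentials
$\phi=V(n-q)$ it costs
\begin{equation}
\epsilon(v)=H(n+v)-H(n)=v\cdot\phi+\tfrac12\,v\cdot Vv .
\label{eps}
\end{equation}
Let $W$ be any fixed positive semidefinite matrix for which $V-W$ is positive
definite. The first identity states that, {\it in the ground state},
\begin{equation}
{\rm Prob}\big[\epsilon(v)\ge\tfrac12 v\cdot Wv\ \text{for all }v\big]
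=\det(1-WC).
\label{det0}
\end{equation}

To prove it, note that the ground state is unique except for a set of $q$ of
measure zero. Its charge $y=n-q$ lies in the Voronoi cell of $\mathbb{Z}^{N}$
in the metric $V$. The integer translates of this cell tile space, so it has
unit volume and $y$ is uniform on it, as is familiar from lattice quantization
\cite{Conway}. Hence $\phi=Vy$ is uniform on
\begin{equation}
\Omega(V)=\{\phi:\ v\cdot\phi+\tfrac12 v\cdot Vv\ge0\ \text{for all }v\},
\end{equation}
and this set has volume $\det V$. The volume formula holds for every positive
definite matrix. The event in Eq.~(\ref{det0}) is that $\phi$ lies in the
subset $\Omega(V-W)$ of $\Omega(V)$. Its probability is therefore
$\det(V-W)/\det V$, as claimed.

The second identity holds at any temperature $T=1/\beta$. Let
$\pi(n)\propto e^{-\beta H(n)}$ be the Gibbs distribution, let an overbar
denote the average over $q$, and put
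\begin{equation}
Y(n)=\sum_{v}\pi(n+v)\,e^{\beta v\cdot Wv/2}\ \ge 1 .
\label{Y}
\end{equation}
Then
\begin{equation}
\overline{\sum_{n}\pi(n)/Y(n)}=\det(1-WC).
\label{detT}
\end{equation}
Indeed, let $Z_{V}(\phi)=\sum_{v}e^{-\beta(v\cdot\phi+v\cdot Vv/2)}$. We have
$\pi(n)=1/Z_{V}(\phi)$ and $Y(n)=Z_{V-W}(\phi)/Z_{V}(\phi)$. The sum over $n$
and the average over $q$ combine into an integral of $y$ over all space, so
the left side of Eq.~(\ref{detT}) is
\begin{equation}
\frac{1}{\det V}\int\frac{d^{N}\phi}{Z_{V-W}(\phi)} .
\end{equation}
For $W=0$ this must equal one. Thus $\int d^{N}\phi/Z_{V}=\det V$ for every
positive definite $V$, and applying this to $V-W$ gives Eq.~(\ref{detT}). Both
identities rest on the invariance of the disorder under shifts of $q$, a form
of the statistical tilt symmetry \cite{Schulz}.

Equation (\ref{det0}) will be used in the following form. Choose real vectors
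$f_{\mu}$, and define a quadratic form and its total capacitance by
\begin{equation}
D(v)=\sum_{\mu}(f_{\mu}\cdot v)^{2},\qquad
C_{D}=\sum_{\mu}f_{\mu}\cdot Cf_{\mu}.
\end{equation}
If $\frac12v\cdot Wv=\lambda D(v)$, the eigenvalues of $WC$ are nonnegative
and add up to $2\lambda C_{D}$. When this sum is less than one, $V-W$ is
positive definite and
\begin{equation}
\det(1-WC)\ge1-2\lambda C_{D}.
\label{trace}
\end{equation}
Therefore, for any $0<\delta<1$, the ground state satisfies
\begin{equation}
D(v)\le\frac{2C_{D}}{\delta}\,\epsilon(v)\quad\text{for all }v
\label{master}
\end{equation}
with probability at least $1-\delta$. No counting of rearrangements is needed,
and the size of the film does not enter.

It remains to specify the hops. Let $Q$ be a square of $r\times r$ sites, with
$r=2^{J}$ and $2\le r\le\min(\Lambda,L/4)$. A {\it hop in} $Q$ is a nonzero
rearrangement which vanishes outside $Q$ and conserves charge. It transfers
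$m(v)=\frac12\sum_{i}|v_{i}|$ electrons. We denote by $P(v)$ the least total
length of lattice paths along which they can be moved, and by $p(v)$ their net
displacement along the first axis. The tunneling cost is taken to be
\begin{equation}
S(v)=P(v)+2J\,m(v)\ \ge|p(v)| .
\label{S}
\end{equation}
The first term is the one kept in Refs.~\cite{Fisher,Markovic}. The second
allows each electron to reduce the rate by a further power of $r$, since
correlating distant hops requires their interaction \cite{Bergli}. Omitting it
only makes the upper bounds below easier to satisfy.

\section{RESULTS AND ANALYSIS}

Our first result limits the size of a hop. {\it With probability at least
$1-\delta$, every hop in a given square $Q$ out of the ground state obeys}
\begin{equation}
S(v)\le\frac{20\,r^{2}\log_{2}r}{\delta}\,\frac{\epsilon(v)}{K},\qquad
m(v)\le\frac{10\,r^{2}}{\delta}\,\frac{\epsilon(v)}{K}.
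\label{size}
\end{equation}

We use the repeated subdivision which is standard in matching problems
\cite{AKT}. Divide $Q$ into four squares, divide each of these into four, and
continue down to single sites. This produces $J$ generations of subsquares
$G$, with sides $s_{G}=r/2,\ldots,1$. Let $v(G)$ be the change in the charge
of $G$. The Manhattan distance from the center of $G$ to the center of its
parent is $s_{G}$. The hop can be carried out by sending $|v(G)|$ electrons
along each such link, so $P\le\sum_{G}s_{G}|v(G)|$. Since the charges are
integers, $|v(G)|\le v(G)^{2}$ and $2m\le\sum_{i}v_{i}^{2}$. Hence
\begin{equation}
S(v)\le D_{1}(v)\equiv\sum_{G}s_{G}\,v(G)^{2}+J\sum_{i\in Q}v_{i}^{2}.
\label{D1}
\end{equation}
By Eq.~(\ref{C}), the indicator vector of a square of side $s\le\Lambda$ has
capacitance at most $(4s+s^{2}/\Lambda^{2})/K\le5s/K$. Each generation
contains $(r/s)^{2}$ squares of weight $s$, and contributes at most $5r^{2}/K$
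to $C_{D_{1}}$. The last term of Eq.~(\ref{D1}) contributes at most
$5Jr^{2}/K$. Thus
\begin{equation}
C_{D_{1}}\le10Jr^{2}/K,
\label{CD1}
\end{equation}
and Eq.~(\ref{master}) gives the bound on $S$. The bound on $m$ follows from
$2Jm\le S$.

Consider now a hop with the energy of Eq.~(\ref{U}) and $\theta=1/2$. In a
typical square it has $m=O(r^{3/2})$ and $S=O(r^{3/2}\ln r)$. The probability
that a square has any hop of that energy with $m$ of order $r^{2}$ is
$O(r^{-1/2})$. The hops on which the value $x=4/5$ is based are therefore
absent from almost all large squares. In general $\psi\le2-\theta$, and
Eq.~(\ref{Mott}) gives
\begin{equation}
\frac{1}{1+\theta}\le x\le1-\frac{\theta}{2},
\label{window}
\end{equation}
where the lower limit is the unchanged estimate with $\psi=1$. For
$\theta=1/2$ this is $2/3\le x\le3/4$.

The second result shows that a long hop of low energy must be collective.
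{\it For each integer $M\ge1$, with probability at least $1-\delta$, every hop
in $Q$ out of the ground state with $m\le M$ and $P\ge r$ obeys}
\begin{equation}
\epsilon(v)\ge\frac{\delta K}{2880\,M\log_{2}^{2}(8M)} .
\label{few}
\end{equation}
The right side does not depend on $r$.

Here the indicators must be replaced by smoother functions. Place $Q$ in
$[0,r]^{2}$. By Kantorovich duality \cite{Villani}, $P(v)=f\cdot v$ for some
function $f$ on $[0,r]^{2}$ whose change between any two points is at most
their Manhattan distance. Since $v$ is neutral, we may let $f$ vanish at the
center. For $j\ge1$ let $f^{(j)}$ be the bilinear interpolation of $f$ on the
grid of spacing $s_{j}=r/2^{j}$, and let $f^{(0)}=0$. Then
$|f-f^{(j)}|\le s_{j}$ for all $j\ge0$, and
\begin{equation}
f^{(j)}-f^{(j-1)}=\sum_{c}\big[f(c)-f^{(j-1)}(c)\big]h_{jc}.
\end{equation}
The sum runs over the $(2^{j}+1)^{2}$ grid points $c$, and
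$h_{jc}(\rho)=\prod_{\nu=1,2}\max(0,1-|\rho_{\nu}-c_{\nu}|/s_{j})$. The
coefficients are at most $2s_{j}$ in magnitude.

Stop at the level $k=\min(J,\lceil\log_{2}4M\rceil)$. The remainder
$|(f-f^{(k)})\cdot v|$ is zero if $k=J$, and is otherwise at most
$2Ms_{k}\le r/2$. The vector $v$ is nonzero on at most $2M$ sites, so at most
$8M$ of the numbers $h_{jc}\cdot v$ are nonzero at each level. The Schwarz
inequality then gives
\begin{equation}
\frac r2\le2\sum_{j=1}^{k}\sum_{c}s_{j}|h_{jc}\cdot v|
\le2\sqrt{8Mk\,D_{2}(v)},
\end{equation}
where $D_{2}(v)=\sum_{j=1}^{k}\sum_{c}s_{j}^{2}(h_{jc}\cdot v)^{2}$. Thus
$D_{2}\ge r^{2}/(128Mk)$.

The squared differences of $h_{jc}$ over lattice bonds add up to at most $4$,
and its squared values to at most $s_{j}^{2}$. Hence
\begin{equation}
h_{jc}\cdot Ch_{jc}\le5/K
\label{hat}
\end{equation}
at every scale, which is the property peculiar to a logarithmic interaction.
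Using $(2^{j}+1)^{2}\le\frac94\,4^{j}$, we find $C_{D_{2}}\le45kr^{2}/(4K)$.
Equation (\ref{master}) and $k\le\log_{2}8M$ now give Eq.~(\ref{few}).

Taken together, the two results say that in a typical square a hop with
$P\ge r$ and energy of order $Kr^{-1/2}$ has
\begin{equation}
r^{1/2}/\ln^{2}r\ \lesssim\ m\ \lesssim\ r^{3/2}.
\label{mrange}
\end{equation}

Equation (\ref{window}) was obtained from ground-state excitations and the
estimate (\ref{Mott}). A large film at $T>0$ is never in its ground state,
and each hop changes the energies of all the others. We therefore derive the
upper limit again, this time from the many-body kinetics.

Let the rates $\Gamma(n,v)$, in units of an attempt frequency, obey detailed
balance. For every hop which fits into a square of side $r$ we suppose that
\begin{equation}
\Gamma(n,v)\ge e^{-S(v)/\alpha}\min\big(1,e^{-\beta\epsilon(v)}\big).
\label{rate}
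\end{equation}
Other hops may have arbitrary rates. Apart from a prefactor proportional to
$1/T$, the Kubo conductivity in a field switched on as $e^{\omega t}$ has the
standard variational form \cite{Spohn}
\begin{align}
\sigma(\omega)&=\frac1N\inf_{u}\Big\{{\cal E}(u)
+\omega\sum_{n}\pi(n)u(n)^{2}\Big\},\label{Kubo}\\
{\cal E}(u)&=\frac12\sum_{n,v}\pi(n)\Gamma(n,v)\,[p(v)+\Delta u]^{2}.
\nonumber
\end{align}
Here $u$ is any function of the whole configuration, and
$\Delta u=u(n+v)-u(n)$. The time $1/\omega$ is the duration of the
measurement.

We compare this with a reference dynamics in which tunneling costs nothing.
For a square $Q$, take $\frac12v\cdot Wv=\lambda D_{1}(v)$ in Eq.~(\ref{Y}),
with $\lambda=\delta K/(40Jr^{2})$. Call $Q$ {\it regular} if $Y(n^{*})\le2$
for some configuration $n^{*}$. The sum $\sum_{n}\pi(n)/Y(n)$ never exceeds
$1$, and is at most $1/2$ for an irregular square. By Eqs.~(\ref{detT}),
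(\ref{trace}) and (\ref{CD1}) its average is at least $1-\delta/2$. Each
square is therefore regular with probability at least $1-\delta$.

In the reference dynamics, each regular square among the $N$ translates of $Q$
is equilibrated at rate $r^{-2}$. That is, its charges are redrawn from $\pi$
with their sum and all outside charges held fixed. Let $\Gamma_{0}$,
${\cal E}_{0}$ and $\sigma_{0}$ be the rates, the functional and the
$\omega=0$ conductivity of this dynamics. They depend on the energies, but not
on the localization length.

The third result is that, {\it for every realization of the offsets, every
$T>0$ and every $0<\omega\le1$},
\begin{equation}
\sigma(\omega)\ge\frac{\sigma_{0}}{4}
\left(\frac{b^{2}\omega\,\sigma_{0}}{320N}\right)^{\eta},
\label{compare}
\end{equation}
{\it where}
\begin{equation}
b=\frac{\beta\lambda}{4},\qquad
\eta=\frac{2}{\alpha b}=\frac{320\,T\,r^{2}\log_{2}r}{\alpha\delta K}.
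\label{eta}
\end{equation}

To prove it, we first show that costly hops are rare. In a regular square the
Markov inequality gives
$\pi[D_{1}(n-n^{*})\ge s/4]\le2e^{-bs}$. The function $\sqrt{D_{1}}$ obeys the
triangle inequality. If a hop in $Q$ has $S\ge s$, Eq.~(\ref{D1}) then shows
that its initial or its final state has $D_{1}(\,\cdot-n^{*})\ge s/4$. In
equilibrium both states are distributed according to $\pi$. For one update of
the square, therefore,
\begin{equation}
{\rm Prob}[S\ge s]\le4e^{-bs}.
\end{equation}
Integrating by parts, with $z=bs$,
\begin{equation}
\langle S^{2}\,1_{S\ge s}\rangle\le\frac{4}{b^{2}}(z^{2}+2z+2)e^{-z}
\le\frac{32}{b^{2}}e^{-z/2}.
\label{tail}
\end{equation}
The total rate of updates is at most $N$. Taking $u=0$, and $s=0$ in the first
inequality, we find in particular that $\sigma_{0}\le4/b^{2}$.

Next we compare the rates. An update leads from $n$ to $n+v$ with probability
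at most $\min[1,\pi(n+v)/\pi(n)]$, and a hop fits into at most $r^{2}$
squares. Equation (\ref{rate}) thus gives
\begin{equation}
\Gamma_{0}(n,v)\le e^{S(v)/\alpha}\,\Gamma(n,v).
\label{dominate}
\end{equation}

Now take any $u$, and let $N\gamma$ be the value of the braces in
Eq.~(\ref{Kubo}). Fix $s>0$, put $F^{2}=s^{2}N/\omega$, and let $w$ be $u$
truncated to the interval $[-F,F]$. We use $w$ as a trial function for
$\sigma_{0}$.

For any hop, $\Delta w=\tau\Delta u$ with $0\le\tau\le1$. So $p+\Delta w$ lies
between $p$ and $p+\Delta u$, and
\begin{equation}
(p+\Delta w)^{2}\le(p+\Delta u)^{2}+p^{2}\chi ,
\end{equation}
where $\chi=1$ if $|u|>F$ in the initial or the final state, and $\chi=0$
otherwise. The set $|u|>F$ has weight at most
$N\gamma/(\omega F^{2})=\gamma/s^{2}$. Reference hops with $\chi=1$ therefore
occur at a mean rate of at most $2N\gamma/s^{2}$. By Eq.~(\ref{dominate}) and
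$|p|\le S$, the hops with $S<s$ contribute at most $N\gamma(e^{s/\alpha}+1)$
to ${\cal E}_{0}(w)$.

For the hops with $S\ge s$ we use
$(p+\Delta w)^{2}\le2S^{2}+8F^{2}\le10S^{2}N/\omega$ and Eq.~(\ref{tail}).
Adding the two contributions and dividing by $N$,
\begin{equation}
\sigma_{0}\le2\gamma\,e^{s/\alpha}+\frac{160N}{\omega b^{2}}\,e^{-bs/2}.
\end{equation}
If $\sigma_{0}=0$ there is nothing to prove. Otherwise choose $s$ so that
$e^{bs/2}=320N/(\omega b^{2}\sigma_{0})$, which exceeds one because
$\sigma_{0}\le4/b^{2}$. The last term is then $\sigma_{0}/2$, and
$\gamma\ge\frac14\sigma_{0}e^{-s/\alpha}$. Since $u$ was arbitrary, this is
Eq.~(\ref{compare}).

Equation (\ref{compare}) makes no use of the energy law. In the present
setting that law is the assumption that, for some fixed $\delta$ and $B$,
\begin{equation}
\sigma_{0}\ge e^{-\xi},\qquad\xi=U(r)/T .
\label{hyp}
\end{equation}
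This is Eq.~(\ref{Mott}) at fixed $r$ without the tunneling term. It includes
the supposition, implicit in the use of a typical energy, that the small
fraction of irregular squares is not indispensable for conduction.

Fix a constant $A$, as large as desired, and let $r$ be the largest power of
two for which $\eta\le1/(1+2A)$. Then, up to a constant factor,
\begin{equation}
r\sim\left[\frac{\alpha K}{T\ln(\alpha K/T)}\right]^{1/2},
\label{rhop}
\end{equation}
and Eq.~(\ref{hyp}) is needed only at this length. Let the number of sites and
the duration of the measurement be at most $e^{A\xi}$. Equation
(\ref{compare}), with $b\ge2/\alpha$, gives
$\ln[1/\sigma(\omega)]\le2\xi+O(1)$. Thus, for $T\ll\alpha K$ and as long as
$r\le\min(\Lambda,L/4)$,
\begin{equation}
\ln\frac{1}{\sigma(\omega)}\le{\rm const}\times
\left(\frac{T_{0}}{T}\right)^{1-\theta/2}\ln^{\theta/2}\frac{\alpha K}{T},
\label{final}
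\end{equation}
with $T_{0}=K\alpha^{-\theta/(2-\theta)}$. For $\theta=1/2$ the exponent is
$3/4$ and $T_{0}=K(l/a)^{1/3}$.

\section{DISCUSSION}

The origin of the limit $3/4$ is simple. A site of capacitance $1/K$ can
change its charge at an energy below $U$ only with a probability of order
$U/K$, however many other electrons assist. A region of size $r$ therefore
contains at most about $r^{2}U/K$ sites from which a hop of that energy can be
built. The same reasoning, applied to squares of every size, shows that the
electrons on these sites cannot travel far on average. The tunneling term in
Eq.~(\ref{Mott}) can then compete with the activation term only when $r$
reaches the length in Eq.~(\ref{rhop}), whatever the form of $U(r)$.

Table~\ref{tab} compares the old and new limits. The measured
$x=0.75\pm0.05$ \cite{Markovic} is compatible with all of the entries. For
$\theta=1/2$ its central value lies at the upper limit, and would require hops
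that saturate the bound on $S$ in Eq.~(\ref{size}), as far as powers of $r$
are concerned. Conversely, within the collective model $x=3/4$ now implies
$1/3\le\theta\le1/2$, in place of $1/3\le\theta\le2/3$. The three numerical
values of $\theta$ pass this stricter test. The value $x\approx0.8$ reported
for Bi would require $\theta\lesssim0.4$.

\begin{table}[b]
\caption{Limits on $x$ for published values of $\theta$. The old upper limit
is $2/(2+\theta)$. The other two limits are those of Eq.~(\ref{window}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\theta$ & lower & old upper & new upper\\
\hline
$1/2$ \cite{Fisher} & 0.667 & 0.800 & 0.750\\
$0.45$ \cite{Tang} & 0.690 & 0.816 & 0.775\\
$0.39$ \cite{Katzgraber} & 0.719 & 0.837 & 0.805\\
$0.36$ \cite{Akino} & 0.735 & 0.847 & 0.820\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results bear on the disagreement between Refs.~\cite{Fisher} and
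\cite{Shklovskii}. Equation (\ref{size}) confirms Shklovskii's objection to
the extent that a tunneling cost of order $r^{2}$ is an overestimate. Equation
(\ref{few}) shows that, in a typical square within the logarithmic range, the
energy of a long hop of a bounded number of electrons cannot tend to zero as
its length grows. If Eq.~(\ref{U}) holds, the number must grow as in
Eq.~(\ref{mrange}). Simulations restricted to hops of one or two electrons
therefore cannot settle the asymptotic behavior.

The method also constrains the shape of a hop. On $Q$, the first coordinate
equals $r$ times the sum of two functions $h_{0c}$. By the estimate
(\ref{hat}), which holds for $j=0$ as well, this vector has capacitance at
most $20r^{2}/K$. Equation (\ref{master}) gives
$p^{2}\le40r^{2}\epsilon/(\delta K)$ with probability at least $1-\delta$. A
hop of energy $Kr^{-1/2}$ thus has a net displacement of order $r^{3/4}$ or
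less. A long jump must be accompanied by a backflow of other electrons, and a
unit of charge crosses the region only after many hops. This is the reason for
stating Eq.~(\ref{hyp}) in terms of repeated updates. Throughout, $r$ is the
size of the region containing all of the moving electrons, as in
Ref.~\cite{Markovic}.

Several limitations should be kept in mind. We have not proved the energy law,
in either of the forms (\ref{U}) and (\ref{hyp}), nor that the upper limit on
$x$ is attained. Equation (\ref{final}) covers measuring times up to any fixed
power of the hopping time $e^{\xi}$, but not the strict limit $\omega\to0$.
The identities require uniformly distributed offsets. The numerical constants
have not been optimized, so the bounds constrain exponents and are not fitting
formulas. In particular, they do not exclude the crossover interpretation of
the data given in Ref.~\cite{Shklovskii}.

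To summarize, the many-electron excitations of a film with random offset
charges obey an exact determinant law. For logarithmic interactions it bounds
the number of electrons in a long hop from both sides, and it bounds the
effect of tunneling on the conductivity. Under the energy law of the collective
hopping model, the largest possible exponent is lowered from $4/5$ to $3/4$.

\begin{thebibliography}{99}
\bibitem{Mott} N. F. Mott, J. Non-Cryst. Solids {\bf 1}, 1 (1968).
\bibitem{ES} A. L. Efros and B. I. Shklovskii, J. Phys. C {\bf 8}, L49 (1975).
\bibitem{Markovic} N. Markovi\'{c}, C. Christiansen, D. E. Grupp, A. M. Mack,
G. Martinez-Arizala, and A. M. Goldman, Phys. Rev. B {\bf 62}, 2195 (2000).
\bibitem{Fisher} M. P. A. Fisher, T. A. Tokuyasu, and A. P. Young, Phys. Rev.
Lett. {\bf 66}, 2931 (1991).
\bibitem{Keldysh} L. V. Keldysh, JETP Lett. {\bf 29}, 658 (1979).
\bibitem{Akino} N. Akino and J. M. Kosterlitz, Phys. Rev. B {\bf 66}, 054536
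(2002).
\bibitem{Katzgraber} H. G. Katzgraber and A. P. Young, Phys. Rev. B {\bf 66},
224507 (2002).
\bibitem{Tang} L.-H. Tang and P. Tong, Phys. Rev. Lett. {\bf 94}, 207204
(2005); L.-H. Tang, arXiv:0912.3284.
\bibitem{Shklovskii} B. I. Shklovskii, arXiv:0803.3331.
\bibitem{Larkin} A. I. Larkin and D. E. Khmelnitskii, Sov. Phys. JETP
{\bf 56}, 647 (1982).
\bibitem{Somoza} A. M. Somoza, M. Ortu\~{n}o, and M. Pollak, Phys. Rev. B
{\bf 73}, 045123 (2006).
\bibitem{Bergli} J. Bergli, A. M. Somoza, and M. Ortu\~{n}o, Phys. Rev. B
{\bf 84}, 174201 (2011).
\bibitem{Newman} C. M. Newman and D. L. Stein, Commun. Math. Phys. {\bf 224},
205 (2001).
\bibitem{LeDoussal} P. Le Doussal, M. M\"{u}ller, and K. J. Wiese, Phys. Rev. B
{\bf 85}, 214402 (2012).
\bibitem{Middleton} A. A. Middleton and N. S. Wingreen, Phys. Rev. Lett.
{\bf 71}, 3198 (1993).
\bibitem{Kaplan} D. M. Kaplan, V. A. Sverdlov, and K. K. Likharev, Phys. Rev. B
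{\bf 68}, 045321 (2003).
\bibitem{Conway} J. H. Conway and N. J. A. Sloane, {\it Sphere Packings,
Lattices and Groups} (Springer, New York, 1988).
\bibitem{Schulz} U. Schulz, J. Villain, E. Br\'{e}zin, and H. Orland, J. Stat.
Phys. {\bf 51}, 1 (1988).
\bibitem{AKT} M. Ajtai, J. Koml\'{o}s, and G. Tusn\'{a}dy, Combinatorica
{\bf 4}, 259 (1984).
\bibitem{Villani} C. Villani, {\it Topics in Optimal Transportation} (American
Mathematical Society, Providence, 2003), Chap.~1.
\bibitem{Spohn} H. Spohn, {\it Large Scale Dynamics of Interacting Particles}
(Springer, Berlin, 1991); C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys.
{\bf 104}, 1 (1986).
\end{thebibliography}

\end{document}
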